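# Quantum cohomology of affine Laumon spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small equivariant quantum cohomology ring of the affine Laumon spaces of $\widehat{\mathfrak{gl}}_n$ for $n\ge 3$. After an explicit rational change of Kähler variables, the quantum connection becomes a trigonometric Casimir connection on a Verma module, and its Hamiltonians generate the ring. This solves the affine version of a problem of Feigin, Finkelberg, Frenkel and Rybnikov. The proof takes place in the convolution algebra of a one-parameter deformation, and the only curve count it needs is that of the resolved conifold.

## 1. Introduction

### 1.1. Background

Laumon spaces parametrize based flags of locally free sheaves on $\mathbb P^1$. Their localized equivariant cohomology is the universal Verma module of $\mathfrak{gl}_n$. Feigin, Finkelberg, Frenkel and Rybnikov conjectured a formula for their quantum cohomology, according to which the quantum connection is induced by the Casimir connection [FFFR, Conjecture 4.6]. They report in [FFFR, §1.3] that Neguț has proved it. We know of no written account of that proof.

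Affine Laumon spaces $X_d$ parametrize framed parabolic sheaves on $\mathbb P^1\times\mathbb P^1$. Their classical cohomology rings were computed for $n\ge3$ in [FFNR], and Neguț [N1, N2] related their cohomology and $K$-theory to Verma modules of $\widehat{\mathfrak{gl}}_n$. As far as we know, their quantum cohomology has remained unknown.

The results of Braverman–Maulik–Okounkov [BMO] and Maulik–Okounkov [MO] concern symplectic resolutions, while $X_d$ is in general only Calabi–Yau. The closest earlier work is that of Cao–Okounkov–Zhou–Zhou [COZZ], who obtain a Casimir formula on the critical cohomology of symmetric quivers with potential. Their product is defined by stable maps to an ambient quiver variety without relations. Here we count curves in $X_d$ itself, and the Casimir form appears only after a non-monomial change of variables.

### 1.2. An overview

Fix $n\ge3$. Let $H_d$ be the localized equivariant cohomology of $X_d$, with equivariant parameters $u_1,\dots,u_n,\hbar,\epsilon$. There are tautological divisors $D_a$ and corresponding Kähler variables $q_a$, both $n$-periodic in $a$. For integers $i<j$, put
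$$
\Phi_{ij}=1-q_{j-1}+q_{j-2}q_{j-1}-\dots+(-1)^{j-i-1}q_{i+1}\cdots q_{j-1},\qquad Q=(-1)^nq_1\cdots q_n .
$$
Sums over $i<j$, or over $i<k<j$, are always taken modulo simultaneous translation by $n$.

The space $H=\bigoplus_d H_d$ is a Verma module over $\widehat{\mathfrak{gl}}_n$, with matrix units $E_{ij}$ and Heisenberg generators $I_m=\sum_{a=1}^nE_{a,a+mn}$. Section 3 fixes the normalization.

**Main results.** *Let $n\ge 3$, and let $d$ be any degree.*

**(A)** [Theorem 6.3] *Quantum multiplication by $D_a$ equals $D_a+q_a\partial_{q_a}\Gamma'$, where*
$$
\Gamma'=-\hbar\sum_{i<j}\log\Phi_{ij}\cdot E_{ji}E_{ij}-\frac{\hbar^2}{n\epsilon}\sum_{m>0}\log(1-Q^m)\,I_{-m}I_m. \tag{1.1}
$$

**(B)** [Proposition 4.1] *Under the substitution $q_a=-z_a(1-z_{a-1})/(1-z_a)$, the quantum connection becomes the trigonometric Casimir connection (4.1), up to a scalar form.*

**(C)** [Theorem 7.2] *The operators in (A) have simple joint spectrum. The algebra they generate is the localized quantum cohomology ring of $X_d$.*

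To prove (A), we deform $X_d$ so that the Gromov–Witten correspondences are determined by their multiplicities along finitely many subvarieties. Each subvariety that dominates the base of the deformation is modelled on a toric Laumon space. The remaining ones contribute an operator that commutes with the Chevalley generators $f_a$, and commutativity of the quantum product then determines it.

Several ideas come from earlier work.

- Deforming the target follows [BMO].
- Laumon's resolution is small by [Ku], and smallness is used to control quantum multiplication in [COZZ].
- Factorization is a basic property of these spaces [BFG].
- Recovering invariants from commutativity is in the spirit of [MOb].
- Obtaining simple spectrum by degenerating an equivariant parameter goes back to [OP].

### 1.3. Applications

*Rationality.* The whole small quantum product of $X_d$ is a rational function of $q$, and the quantum connection has explicit logarithmic poles (§8.1).

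*Laumon spaces.* The case $d_n=0$ recovers the Casimir connection predicted in [FFFR] (§8.2). We do not use Neguț's result, and we claim no priority for this case.

### 1.4. Organization

Section 2 fixes notation. Section 3 constructs the operators $E_{ij}$, and Section 4 introduces the Casimir connection. Section 5 studies cycles on the Steinberg variety. Sections 6 and 7 prove (A) and (C), and Section 8 draws consequences. The longer calculations are in two appendices.

## 2. Prerequisites

### 2.1. Chainsaw quiver varieties

We write $i\equiv j$ for congruence modulo $n$. Degrees $d$ lie in $\mathbb N^{\mathbb Z/n}$, with basis $\alpha_a$, and we put $|d|=\sum d_a$ and $\delta=\sum\alpha_a$. A *segment* is an interval $[i,j)\subset\mathbb Z$ up to translation by $n$. Its degree is $\alpha_{ij}=\alpha_i+\dots+\alpha_{j-1}$.

Let $V_i=V_{i+n}$ be vector spaces of dimension $d_i$. Consider data
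$$
\zeta\in\mathbb C,\quad A_i\in\operatorname{End}V_i,\quad B_i:V_i\to V_{i+1},\quad v_i\in V_i,\quad w_i\in V_i^*\qquad(i\in\mathbb Z),
$$
where $A_{i+n}=A_i+\zeta$ and the rest is periodic. The data are *stable* if the $v_i$ generate $V$ under $A$ and $B$. Let $\widetilde{\mathcal X}_d$ be the quotient of the stable locus by the free action of $\prod GL(V_a)$. Define $\mathcal X_d\subset\widetilde{\mathcal X}_d$ by
$$
A_{i+1}B_i-B_iA_i+v_{i+1}w_i=0. \tag{2.1}
$$

A linear relation among the differentials of (2.1) at fixed $\zeta$ is a collection of maps $V_{i+1}\to V_i$ that commute with $A,B$ and kill $v$. It vanishes by stability. Hence $\zeta:\mathcal X_d\to\mathbb A^1$ is smooth of relative dimension $2|d|$. Its fibre over $0$ is the affine Laumon space $X_d$ [FR].

By [Ki], $\mathcal X_d$ is projective over the affine quotient $\mathcal X^0_d$, with $\bigotimes\det V_a$ relatively ample. Two points have the same image in $\mathcal X_d^0$ exactly when they have the same semisimplification.

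The torus $T=(\mathbb C^*)^{n+2}$ acts so that $\zeta,A_i,B_i,v_i,w_i$ are invariant sections of
$$
e^\hbar,\qquad e^\hbar\operatorname{End}V_i,\qquad e^\epsilon\operatorname{Hom}(V_i,V_{i+1}),\qquad e^{-u_i}V_i,\qquad e^{u_{i+1}+\epsilon+\hbar}V_i^*,
$$
where $u_{i+n}=u_i$. Put $\tau(M,M')=(e^\hbar-1)\sum_a(M_a^*M'_a-e^\epsilon M_a^*M'_{a+1})$. Then
$$
TX_d=\tau(V,V)+\sum_a\big(e^{-u_a}V_a+e^{u_{a+1}+\epsilon+\hbar}V_a^*\big). \tag{2.2}
$$
In particular, $c_1=0$ non-equivariantly.

The fixed points are indexed by $n$-tuples $\lambda$ of Young diagrams [FFNR]. At such a point $V$ has a basis $A^sB^tv_a$, $(s,t)\in\lambda^a$, with weights $u_a-s\hbar-t\epsilon$. For fixed $a$ and $s$ these vectors form a *string*, and a string of length $r$ determines the segment $[a,a+r)$. Let $N_{ij}$ be the number of strings of $\lambda$ of type $[i,j)$. This identifies the fixed points of $X_d$ with the multisets of segments of total degree $d$.

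Let $\mathbb F=\mathbb C(u_1,\dots,u_n,\hbar,\epsilon)$ and $H_d=H_T^*(X_d)\otimes\mathbb F=H^*_T(\mathcal X_d)\otimes\mathbb F$. Tautological classes separate the fixed points, so they span $H_d$. Put $D_a=c_1(V_a)$. Transposes are taken with respect to the form $(-1)^{|d|}\int_{X_d}\xi\eta$.

### 2.2. Quantum multiplication via convolution

Equivariant Chow classes on the Steinberg variety $\mathcal Z_d=\mathcal X_d\times_{\mathcal X_d^0}\mathcal X_d$ act on $H_d$ by convolution. We denote its diagonal by $\Delta$. The degree of a curve is $\beta=(\deg V_a)_a\in\mathbb N^n$. For $D=\sum t_aD_a$ we put $\langle D,\beta\rangle=\sum t_a\beta_a$.

Every stable map to $\mathcal X_d$ lies in a fibre of $\zeta$, and the normal bundle of $X_d$ is trivial of weight $\hbar$. By virtual localization [GP], the genus zero invariants and the pairing of $\mathcal X_d$ are those of $X_d$ divided by $\hbar$. So the two quantum products agree.

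Since $c_1=0$, for $\beta\neq0$ we have classes
$$
\Gamma_\beta=\mathrm{ev}_*[\overline M_{0,2}(\mathcal X_d,\beta)]^{\rm vir}\in A^T_{2|d|}(\mathcal Z_d),\qquad \Gamma=\sum_\beta q^\beta\Gamma_\beta .
$$
The divisor and fundamental class axioms give
$$
D_a\star=D_a+q_a\partial_{q_a}\Gamma,\qquad \Gamma(1)=0 .
$$
Call a series $G=\sum_{\beta\ne0}q^\beta G_\beta$ of operators *flat* if the operators $D_a+q_a\partial_{q_a}G$ commute. Thus $\Gamma$ is flat.

**Lemma 2.1.** *Let $G\ne G'$ be flat, and let $|\beta|$ be minimal such that $\Theta=G_\beta-G'_\beta\neq0$. Then $\Theta$ commutes with every $D$ satisfying $\langle D,\beta\rangle=0$.*

*Proof.* Subtract the two commutation relations. The coefficient of $q^\beta$ reads $\beta_b[D_a,\Theta]=\beta_a[D_b,\Theta]$. ∎

### 2.3. The Lie algebra

Put $\kappa=-n(\epsilon+\hbar)/\hbar$. Let $\mathfrak g=\mathfrak{gl}_n(\mathbb F)[t^{\pm1}]\oplus\mathbb F1$, with bracket
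$$
[Xt^r,Yt^s]=[X,Y]t^{r+s}+r\delta_{r,-s}(\kappa\operatorname{tr}XY+\operatorname{tr}X\operatorname{tr}Y).
$$
For $1\le a,b\le n$ put $E_{a+rn,b+sn}=e_{ab}t^{s-r}$, except that $E_{a+rn,a+rn}=e_{aa}-r\kappa$. Write
$$
e_a=E_{a,a+1},\qquad f_a=E_{a+1,a},\qquad J_{a,m}=E_{a,a+mn},\qquad I_m=\textstyle\sum_{a=1}^n J_{a,m}\quad(m\ne0).
$$
Then
$$
[E_{ij},E_{kl}]=\delta_{j\equiv k}E_{i,l+j-k}-\delta_{i\equiv l}E_{k+i-l,j},
$$
apart from an additional term $m$ in $[J_{a,m},J_{b,-m}]$.

Let $\mathfrak g'$ be the subalgebra generated by the $e_a$, $f_a$ and $E_{aa}$. It commutes with the $I_m$, and $[I_m,I_{-m}]=mn(\kappa+n)$.

A *graded module* is a $\mathfrak g$-module graded by $d\in\mathbb N^n$ with the following properties: $1$ acts as the identity, $E_{ji}$ and $E_{ij}$ have degrees $\alpha_{ij}$ and $-\alpha_{ij}$ for $i<j$, and
$$
E_{aa}=\hbar^{-1}\big(u_a+a(\epsilon+\hbar)\big)+d_{a-1}-d_a. \tag{2.3}
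$$

## 3. Segment correspondences

The correspondences below are deformations of Neguț's fine correspondences [N2]. Proposition 3.4 is known in substance: see [N1, N2] for the Verma module, and [Gu, Ko] for the evaluation formula. We prove it because we need the exact normalization.

### 3.1. The operators

Let $\widetilde{\mathfrak H}_{ij}$ be the smooth variety of points $V\in\widetilde{\mathcal X}_{d+\alpha_{ij}}$ equipped with graded subspaces $V\supset K^i\supset\dots\supset K^j=0$ such that:

- each $K^k$ is preserved by $A$ and $B$ and killed by $w$;
- $K^k/K^{k+1}$ is a line at the vertex $k$;
- $A_k$ acts on this line by a scalar $x$ that does not depend on $k$.

The left side of (2.1) preserves the flag, and its components $K^k/K^{k+1}\to K^{k+1}/K^{k+2}$ vanish. It is therefore a section of the bundle of all collections of maps $V_k\to V_{k+1}$ with these two properties. Let $\mathfrak H_{ij}$ be its zero locus and $[\mathfrak H_{ij}]^{\rm vir}$ its localized Euler class. This class has dimension $\dim\mathcal X_d+j-i$. For $j=i+1$, the argument of §2.1 shows that the section is transverse.

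The projection $\mathfrak H_{ij}\to\mathcal X_{d+\alpha_{ij}}$ is proper. So is $(V/K^i,x):\mathfrak H_{ij}\to\mathcal X_d\times\mathbb A^1$, because the proper map to $\mathcal X^0_{d+\alpha_{ij}}$ factors through it.

Let $E_{ji}:H_d\to H_{d+\alpha_{ij}}$ be convolution with $[\mathfrak H_{ij}]^{\rm vir}$, and let $E_{ij}$ be its transpose. Define $E_{aa}$ by (2.3). We use the abbreviations of §2.3 for these operators. The next lemma is proved in Appendix A.

**Lemma 3.1.** *The following hold on $H$.*

(a) $[f_a,E_{ji}]=\delta_{a\equiv j}E_{j+1,i}-\delta_{a\equiv i-1}E_{j,i-1}$ *for $i<j$.*

(b) *If $\langle D,\alpha_{ij}\rangle=0$, then*
$$
[D,E_{ji}]=\sum_{k=i+1}^{j-1}\langle D,\alpha_{kj}\rangle\big(\hbar E_{jk}E_{ki}-(\epsilon+\hbar)E_{ji}\big).
$$

(c) $[e_a,f_b]=\delta_{a\equiv b}(E_{aa}-E_{a+1,a+1})$.

Let $\mathsf C_{ij}$ be $(-1)^{j-i}$ times the convolution of $[\mathfrak H_{ij}]^{\rm vir}$ with its transpose over $\mathcal X_{d-\alpha_{ij}}\times\mathbb A^1$.

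**Lemma 3.2.** *The class $\mathsf C_{ij}$ lies in $A^T_{2|d|}(\mathcal Z_d)$ and acts as $\hbar E_{ji}E_{ij}$. If $j-i\ge2$, it kills $1$.*

*Proof.* The pair $(V/K^i,x)$ determines the semisimplification of $V$, which gives the support. The factor $\hbar$ is the tangent weight of $\mathbb A^1$. If $j-i\ge2$, the dimension of $[\mathfrak H_{ij}]^{\rm vir}$ exceeds that of $\mathcal X_{d-\alpha_{ij}}\times\mathbb A^1$, so its pushforward vanishes. ∎

### 3.2. The Verma module

Put $L_a=D_a-D_{a-1}$. On any graded module define
$$
\mathcal L_a=-\hbar\sum_{k<a}E_{ak}E_{ka}+r_au_a-\hbar\binom{r_a}2-\epsilon d_{a-1},\qquad r_a=d_a-d_{a-1}.
$$
For a periodic sequence $c$, write $L_c=\sum_{a=1}^n c_aL_a$, and similarly $\mathcal L_c$. When $c_i=c_j$, Lemma 3.1(b) reads
$$
[L_c,E_{ji}]=\sum_{k=i+1}^{j-1}(c_k-c_j)\big(\hbar E_{jk}E_{ki}-(\epsilon+\hbar)E_{ji}\big). \tag{3.1}
$$

**Lemma 3.3.** *On every graded module, $\mathcal L_c$ satisfies (3.1) and the transposed identity whenever $c_i=c_j$.*

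This is checked in Appendix B.1.

**Proposition 3.4.** *The operators $E_{ij}$ make $H$ an irreducible Verma module over $\mathfrak g$, generated by $H_0$. Moreover, $L_a=\mathcal L_a$ on $H$.*

*Proof.* **Step 1: the action of $\mathfrak g'$.** Lemma 3.1(a), its transpose and Lemma 3.1(c) give the Chevalley–Serre relations. So $\mathfrak g'$ acts on $H$ [Ka, Theorem 9.11]. By (a), each element of $\mathfrak g'$ acts by the combination of geometric operators with the same name, and $I_{-m}$ commutes with every $f_a$.

**Step 2: the Heisenberg relations.** For $m>0$, identity (3.1) and the relations of $\mathfrak g'$ imply
$$
[L_a,I_{-m}]=m\epsilon\,(nJ_{a,-m}-I_{-m}), \tag{3.2}
$$
$$
[L_c,J_{a,-m}-J_{b,-m}]=m(\epsilon+\hbar)(c_a-c_b)I_{-m}+(\text{an explicit polynomial in the }f_k). \tag{3.3}
$$
For (3.2), use $\sum L_b=0$ to write the left side as $\sum_{b\not\equiv a}([L_a,J_{b,-m}]-[L_b,J_{a,-m}])$. In each summand the quadratic terms combine into $m$ commutators, each equal to $\hbar(J_{b,-m}-J_{a,-m})$. For (3.3), note that the quadratic terms of (3.1) involve only real root vectors, and that $J_{a,-m}-I_{-m}/n\in\mathfrak g'$.

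Given $b$, choose $a\not\equiv b,b+1$ and put $h=J_{a,-m}-J_{b,-m}$. Then $[L_a,e_b]=0$, so
$$
[e_b,[L_a,h]]=[L_a,E_{b+mn,b+1}].
$$
By (3.1) the right side comes from $U(\mathfrak g')$. Hence (3.3) expresses $[e_b,I_{-m}]$ as the action of a specific element of $U(\mathfrak g')$.

Now tensor $H$ with the Fock module of the Heisenberg subalgebra. This gives a graded $\mathfrak g$-module on which $\mathfrak g'$ acts through $H$. By Lemma 3.3 the same derivation applies there with $\mathcal L_a$ in place of $L_a$, and it shows that this element acts by zero. So $[e_b,I_{-m}]=0$ on $H$. By transposition, every $I_l$ commutes with $\mathfrak g'$.

Commuting (3.3) with $I_l$ gives $m(\epsilon+\hbar)[I_l,I_{-m}]=[[I_l,L_a],h]$. By (3.2) and its transpose, $[I_l,I_{-m}]=\delta_{lm}mn(\kappa+n)$. Thus $\mathfrak g$ acts on $H$.

**Step 3: the Verma module.** The eigenvalues of $E_{aa}-E_{a+1,a+1}$ on $H_0$ are algebraically independent, and $\kappa+n\ne0$. So the Verma module is irreducible and embeds in $H$. In each degree, both have bases indexed by multisets of segments. Hence they coincide.

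**Step 4: the evaluation formula.** The difference $\eta_c=L_c-\mathcal L_c$ commutes with $E_{ji}$ and $E_{ij}$ whenever $c_i=c_j$. Suppose $d$ is minimal such that some $\eta_c$ is nonzero on $H_d$. Then $d\ne0$, and $H_d$ is spanned by the images of the $f_a$ and the $I_{-m}$. So some vector $\xi=\eta_cf_a\xi'$ is nonzero.

By minimality, $\xi$ does not change if we add to $c$ a sequence $c'$ with $c'_a=c'_{a+1}$. Unless $\{i,j\}\equiv\{a,a+1\}$, we can arrange $c_i=c_j$ in this way, and then $E_{ij}\xi=\eta_cE_{ij}f_a\xi'=0$. For $m\ge1$ we also have
$$
E_{a,a+1+mn}=[E_{a,a+2},E_{a+2,a+1+mn}],\qquad E_{a+1,a+mn}=[E_{a+1,a+2},E_{a+2,a+mn}].
$$
Therefore $\xi$ is orthogonal to $E_{ji}H$ for every segment other than $[a,a+1)$. By the PBW theorem, $d=k\alpha_a$ for some $k$.

In this degree $H_d$ is a line. On it $D_a=ku_a-\hbar\binom k2$ and $\hbar f_ae_a=k(u_a-u_{a+1}-\epsilon-k\hbar)$. These values give $\eta_c=0$, a contradiction. ∎

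## 4. The Casimir connection

Let $z_a$ be periodic variables, and put
$$
\theta_{ij}=d\log(z_i\cdots z_{j-1}),\qquad \omega_{ij}=d\log(1-z_i\cdots z_{j-1}),\qquad \omega_m=\omega_{i,i+mn}.
$$
The affine counterpart of the trigonometric Casimir connection [TL] has connection form
$$
\mathcal A=\sum_aD_a\,d\log z_a-\hbar\sum_{i<j}E_{ji}E_{ij}\,\omega_{ij}-\frac{\hbar^2}{n\epsilon}\sum_{m>0}I_{-m}I_m\,\omega_m . \tag{4.1}
$$
The sums are finite on each $H_d$.

**Proposition 4.1.** *We have $\mathcal A\wedge\mathcal A=0$. If $q_a=-z_a(1-z_{a-1})/(1-z_a)$, then $\mathcal A$ differs from $\sum_aD_a\,d\log q_a+d\Gamma'$ by a scalar form on each $H_d$. In particular, the series $\Gamma'$ of (1.1) is flat.*

*Proof.* The first claim is verified in Appendix B.2. The substitution is formally invertible and gives $Q=z_1\cdots z_n$. The sum defining $\Phi_{ij}$ telescopes to
$$
\Phi_{ij}=\frac{1-z_i\cdots z_{j-1}}{1-z_{j-1}} .
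$$
We also have
$$
\sum_a D_a\,d\log q_a=\sum_a D_a\,d\log z_a+\sum_jL_j\,d\log(1-z_{j-1}).
$$
Now substitute $L_j=\mathcal L_j$. ∎

## 5. Cycles on the Steinberg variety

### 5.1. Dimension estimates

For $V\in\mathcal X_d$, let $K=K(V)$ be the largest graded subspace preserved by $A,B$ and killed by $w$. Call $V$ *regular* if $K=0$. The quotient $V/K$ is always regular. If $(V,\tilde V)\in\mathcal Z_d$, then $V/K\cong\tilde V/\tilde K$, and $K$ and $\tilde K$ have the same composition factors.

The representation $(K,B)$ of the cyclic quiver is a direct sum of nilpotent indecomposables, which correspond to segments, and of indecomposables on which $B$ is invertible. On $K$ we have $[A,B^n]=-\zeta B^n$. So the latter summands occur only when $\zeta=0$.

**Lemma 5.1.** *Fix $\zeta$, a regular $V'$, and a representation $(K,B)$ of degree $\gamma$ with $r$ indecomposable summands. The points $V$ with this $(K,B)$ and with $V/K\cong V'$ form a set of dimension at most $|\gamma|$. The bound drops by $1$ if one eigenvalue of some $A_i|_K$ is prescribed. It drops by $r$ if all of them are prescribed.*

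*Proof.* The possible $A|_K$ form an affine space over $\operatorname{End}(K,B)$. The remaining unknowns are the blocks $V'\to K$ of $A$ and $B$, and the component of $v$ in $K$. They satisfy linear equations with values in $\bigoplus\operatorname{Hom}(V'_a,K_{a+1})$.

A relation among these equations is a collection of maps $K_{a+1}\to V'_a$ that commute with $A,B$ and have image in $\ker w$. It vanishes because $V'$ is regular. So the solutions form a space of dimension $\dim\operatorname{Hom}(V',K)+|\gamma|$. Dividing by the free action of $\operatorname{Aut}(K,B)\ltimes\operatorname{Hom}(V',K)$ gives the first bound. The second holds because scalars can be added to $A|_K$.

For the third bound, write $A|_K=A^0+\phi$ with $\phi\in\operatorname{End}(K,B)$. If $\zeta=0$, take $A^0=0$. Otherwise decompose $K$ into segments $[i,j)$ with $1\le i\le n$, and let $A^0_k$ kill the basis vector with index $k$ in each segment. Then $A^0_1,\dots,A_n^0$ vanish on $K/BK$.

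In both cases, prescribing the eigenvalues of $A$ confines those of $\phi$ to a finite set. The semisimple quotient of $\operatorname{End}(K,B)$ is a product of matrix algebras whose sizes add up to $r$. So this condition has codimension at least $r$. ∎

**Proposition 5.2.** *Every component $W\ne\Delta$ of $\mathcal Z_d$ has dimension at most $2|d|$. If equality holds, a general point $(V,\tilde V)$ of $W$ is of one of two types.*

(I) *$\zeta\ne0$, each of $K$ and $\tilde K$ is a single segment, and $A_k|_K$ has no common eigenvalue with $A_l|_{V/K}$ for $|k-l|\le1$.*

(II) *$\zeta=0$, and $B$ is invertible on $K$ and $\tilde K$. In this case $[W]$ kills $1$.*

*Proof.* Stratify by discrete invariants. Let $\gamma\ne0$ be the degree of $K$, let $e$ be the number of distinct nonzero eigenvalues of $B^n|_K$, and let $s$ be the number of segments in $\tilde K$. We make the following choices in turn:

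- $\zeta$ and $V/K$, with $2|d|-2|\gamma|+\delta_{e,0}$ parameters;
- $(K,B)$, with $e$ parameters;
- $V$, with at most $|\gamma|$ parameters;
- $\tilde V$, with at most $|\gamma|-e-s$ parameters.

The total is at most $2|d|+\delta_{e,0}-s$.

If $e=0$, then $s\ge1$. Equality with $2|d|$ forces $s=1$ and $\zeta\ne0$. By symmetry $K$ is also a single segment, and by Lemma 5.1 the eigenvalues are disjoint.

If $e>0$, equality forces $s=0$. The image of $W$ in $\mathcal X_d$ then has dimension at most $2|d|-|\gamma|+e<2|d|$, so $[W]$ kills $1$. ∎

By excision, every class in $A^T_{2|d|}(\mathcal Z_d)$ is a combination of these components, with well-defined *multiplicities*, plus a class supported on $\Delta$. A class on $\Delta$ acts by cup product, so it acts by zero if it kills $1$.

### 5.2. Locality

Put
$$
P=-\sum_{i<j}\log\Phi_{ij}\cdot\mathsf C_{ij}=\sum_\beta q^\beta P_\beta .
$$
This class acts as the first sum in (1.1). Since $\Phi_{i,i+1}=1$, it kills $1$.

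Let $Y_{ij}$ be the moduli space of stable non-periodic solutions of (2.1) with $\dim V_k=1$ for $k\in[i,j)$, and $V_k=0$ otherwise. If the period is replaced by a large $n'$, then $\mathcal X_{\alpha_{ij}}=\mathbb A^1\times Y_{ij}$. So $Y_{ij}$ carries its own classes $\Gamma$ and $P$. Note that $Y_{a,a+1}=\mathbb A^2$, with coordinates $A_a$ and $w_a$.

Let $\mathcal B_d$ be the affine space recording $\zeta$ and the characteristic polynomials of $A_1,\dots,A_n$. Let $d=d'+\alpha_{ij}$. Consider a point of $\mathcal B_{d'}\times\mathbb A^{j-i}$, with coordinates $x_i,\dots,x_{j-1}$ on the second factor. Call it *separated* if, whenever $|k-l|\le1$, the number $x_k$ is neither an eigenvalue of $A_l$ nor of the form $x_{l-rn}+r\zeta$ with $r\ne0$.

Separated points form an open set $\mathcal B'$, and merging eigenvalues gives an étale map $\mathcal B'\to\mathcal B_d$. Let $U\subset\mathcal X_{d'}\times Y_{ij}$ be the preimage of $\mathcal B'$.

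**Lemma 5.3.** *We have $\mathcal X_d\times_{\mathcal B_d}\mathcal B'\cong U$. Over the locus where one factor is regular, the pullback of $\Gamma$ is the product of the diagonal of that factor with the class $\Gamma$ of the other factor. The same holds for $P$. Here $q_k$ and $q_{k+n}$ are identified on $Y_{ij}$.*

*Proof.* Over $\mathcal B'$, the eigenvalues of $A$ split $V$ into a summand $V'$ of degree $d'$ and lines $V''_i,\dots,V''_{j-1}$. The blocks $V'\to V'$ and $V''_k\to V''_{k+1}$ of (2.1) are the equations of $\mathcal X_{d'}$ and $Y_{ij}$.

Every other block is a Sylvester equation with disjoint spectra. It determines the corresponding block of $B$ uniquely, as a combination of blocks of the maps $A^rvwA^s$. Such a block maps into every $A$-invariant subspace containing $v$, and it kills every $A$-invariant subspace of $\ker w$. Hence stability can be checked on the two factors separately. This gives the isomorphism.

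Stable maps are contracted by the map to $\mathcal B_d$, so their moduli spaces and virtual classes commute with the base change. A connected complete curve through a regular point of a factor is constant in that factor. Constant genus zero maps are unobstructed, and the claim for $\Gamma$ follows.

For $P$, apply the same elimination to $\widetilde{\mathfrak H}_{kl}$. The flag splits along the summands, and the Sylvester operators are invertible on the flag-preserving blocks. Solving these transverse equations does not change the localized Euler class.

Consecutive lines of the flag have the same eigenvalue. By separation, the flag either lies in $V'$ or consists of consecutive lines $V''$ forming a translate of $[k,l)$ inside $[i,j)$. The value of $x$ decides which case occurs.

The pullback of $\mathsf C_{kl}$ is therefore the sum of $\mathsf C_{kl}\times\Delta$ and the classes $\Delta\times\mathsf C_{k+rn,l+rn}$. A regular factor contains no such flag, so its terms vanish on the locus in question. ∎

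## 6. Quantum multiplication by divisors

### 6.1. Components of type I

**Proposition 6.1.** *The class $\Gamma_\beta-P_\beta$ has multiplicity zero along every component of type I.*

*Proof.* At a general point of such a component, $K$ is a segment $[i,j)$. Each $A_k$ acts on $B^{k-i}K/B^{k-i+1}K$ by the same scalar. Since $\zeta\ne0$, the point lifts to a chart $U$ with regular first factor. By Lemma 5.3, it suffices to show that $\Gamma_\beta-P_\beta$ has no nonzero multiplicities on $\mathbb A^1\times Y_{ij}$.

We use induction on $m=j-i$. For $m=1$ the Steinberg variety is the diagonal. Let $m\geq 2$, and let $\Sigma=\{A=0,\ w=0\}\subset Y_{ij}$. This is a tower of $m-1$ bundles with fibre $\mathbb P^1$. The classes $D_{i+1},\dots,D_{j-1}$ form a basis of $H^2(\Sigma)$ and generate its cohomology.

There are no components of type II. Induction and Lemma 5.3 dispose of the components of type I with $K\neq V$. If $K=V$ is a single segment, then $w=0$ and all $A_k$ are equal. So the only remaining component is
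$$
W=\mathbb A^2\times\Sigma\times\Sigma .
$$
It acts by $\xi\mapsto(\int_\Sigma\xi)\,[\mathbb A^2\times\Sigma]$, and it kills $1$. Hence $\Gamma_\beta-P_\beta$ acts as $c_\beta[W]$, where $c_\beta$ is its multiplicity along $W$.

If $m=2$, then $Y_{ij}$ is the total space of $\mathcal O\oplus\mathcal O(-1)^2$ over $\Sigma=\mathbb P^1$. By the Aspinwall–Morrison formula [Ma], the degree $k$ invariant of $\mathcal O(-1)^2$ is $k^{-3}$. Two point insertions multiply it by $k^2$, so $\Gamma=-\log(1-q_{i+1})[W]$. On the other hand, $\mathfrak H_{ij}=\mathbb A^2\times\Sigma$, so $\mathsf C_{ij}=[W]$. Thus $\Gamma=P$.

If $m\ge3$, suppose $|\beta|$ is minimal with $c_\beta\ne0$. The $I_m$ act by zero in this degree, so $P=\Gamma'$ is flat by Proposition 4.1. Choose a nonzero combination $D$ of $D_{i+1},\dots,D_{j-1}$ with $\langle D,\beta\rangle=0$. By Lemma 2.1, $D$ commutes with $[W]$.

By Poincaré duality there is a class $\xi$ of complex degree $m-2$ with $\int_\Sigma D\xi\ne0$. Then $[W]\xi=0$ but $[W]D\xi\ne0$, a contradiction. ∎

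### 6.2. Components of type II

**Proposition 6.2.** *The operator $\Gamma_\beta-P_\beta$ on $H$ commutes with every $f_a$.*

*Proof.* Let $\Theta_d$ be the sum of the type II components of $\mathcal Z_d$, taken with their multiplicities in $\Gamma_\beta-P_\beta$. By Proposition 6.1, the two classes differ by a class on $\Delta$. Both kill $1$, so they define the same operator.

View $\mathfrak H=\mathfrak H_{a,a+1}$ as a correspondence between $\mathcal X_{d+\alpha_a}$ and $\mathcal X_d\times\mathbb A^1$. We must compare
$$
\Theta_{d+\alpha_a}*[\mathfrak H]\qquad\text{and}\qquad[\mathfrak H]*(\Theta_d\times\Delta_{\mathbb A^1}).
$$
Both are classes of dimension $2|d|+1$. They are supported on the set $\mathcal Z'$ of triples $(V,\bar V,x)$ with $\zeta=0$, such that the composition factors of $V$ are those of $\bar V$ together with a line at the vertex $a$ with eigenvalue $x$.

Let $\gamma$ and $e$ be the invariants of $K(\bar V)$ from the proof of Proposition 5.2. There are at most $2|d|-|\gamma|+e$ parameters for $\bar V$, and one for $x$. The representation $K(V)$ has at least $e+1$ summands, so there are at most $|\gamma|-e$ parameters for $V$. Thus $\dim\mathcal Z'\le2|d|+1$.

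The bound drops when $x$ is an eigenvalue of $\bar A_{a-1}$, $\bar A_a$ or $\bar A_{a+1}$. Convolution commutes with étale base change, so we may compare the two classes in the chart $U\subset\mathcal X_d\times\mathbb A^2$.

If the second factor has $w_a=0$, then $V''_a$ is a line in $K(V)$ killed by $B$. This cannot happen at a general point of a type II component. So Lemma 5.3 shows that the cycle $\Theta_{d+\alpha_a}$ pulls back to $\Theta_d\times\Delta_{\mathbb A^2}$.

The relevant part of $\mathfrak H$ is the one where $x$ is the eigenvalue of the second factor. It is the graph of the inclusion $\mathcal X_d\times\{w_a=0\}\subset\mathcal X_d\times\mathbb A^2$. Both convolutions are therefore equal to $\Theta_d\times\Delta_{\mathbb A^1}$. ∎

### 6.3. Proof of the formula

**Theorem 6.3.** *We have $\Gamma=\Gamma'$ as operators on $H$.*

*Proof.* Suppose not, and take $|\beta|$ minimal with $\Theta=\Gamma_\beta-\Gamma'_\beta\neq0$. By Proposition 6.2, and because the $I_m$ commute with $\mathfrak g'$, the operator $\Theta$ commutes with every $f_a$.

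Since $n\ge3$, there is a nonconstant $c$ with $\langle L_c,\beta\rangle=0$. By Lemma 2.1 and Proposition 4.1, $\Theta$ commutes with $L_c$. By (3.3) it then commutes with every $I_{-m}$. It also kills $H_0$, which generates $H$ under the $f_a$ and the $I_{-m}$. Hence $\Theta=0$. ∎

## 7. The quantum cohomology ring

Let $\mathcal O\subset\mathbb F$ be the local ring at $\hbar=0$, and extend the $\hbar$-adic valuation to $\overline{\mathbb F}$. We write $\approx$ for congruence modulo elements of positive valuation. Rescale the fixed point classes to an orthonormal basis $|\lambda\rangle$, and put $\chi_{ij}=u_i-u_j-(j-i)\epsilon$.

**Lemma 7.1.** *In this basis $\hbar^{1/2}E_{ji}$ is integral, and $\hbar E_{ji}E_{ij}|\lambda\rangle\approx N_{ij}\chi_{ij}|\lambda\rangle$.*

*Proof.* We use formulas (A.3)–(A.5). In a chain, let the box at the vertex $k$ be added in position $l_k$. Then $y_k\approx u_{l_k}-(k-l_k)\epsilon$.

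The matrix coefficient of $f_k$ has valuation $-\tfrac12$ if $l_k=k$, and valuation $0$ otherwise. The factor $\hbar/(y_k-y_{k-1}+\epsilon+\hbar)$ has valuation $0$ if $l_k=l_{k-1}$, and valuation $1$ otherwise. If $k>i$ and $l_k=k$, then $l_k\ne l_{k-1}$.

So every term of (A.5) has valuation at least $-\tfrac12$, with equality only when $l_k=i$ for all $k$. Hence $b=\hbar^{1/2}E_{ji}$ is integral, and its reduction adds one string $[i,j)$. Since $[b^t,b]\approx\chi_{ij}$, the second claim follows by induction on $N_{ij}$. ∎

**Theorem 7.2.** *The operators $D_a\star$ have simple joint spectrum on $H_d$. Let $\mathcal C_d$ be the $\mathbb F(q)$-algebra they generate. Then $M\mapsto M(1)$ identifies $\mathcal C_d$ with $H_d\otimes\mathbb F(q)$ equipped with the quantum product.*

*Proof.* The weights of $V$ modulo $\hbar$ determine the fixed point. So the image of $H_T^*(X_d)\otimes\mathcal O$ in $H_d$ is spanned by the primitive idempotents. The quantum product preserves this lattice, because the evaluation maps are proper. Each idempotent therefore lifts to a quantum idempotent over $\mathcal O[[q]]=\mathcal O[[z]]$.

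Let $\Pi_\lambda$ be the corresponding rank one projector. It is self-adjoint, so it remains integral in the orthonormal basis. Let $\varpi_\lambda$ be the eigenvalue of $\mathcal A$ on its image. By Proposition 4.1 and Theorem 6.3, it suffices to recover $\lambda$ from $\varpi_\lambda$.

By Lemma 7.1 the reduction of $\mathcal A$ is diagonal. The $(\lambda,\lambda)$ entry of $\Pi_\lambda$ is $1+O(z)$. Taking this entry of $\mathcal A\Pi_\lambda=\varpi_\lambda\Pi_\lambda$ gives
$$
\varpi_\lambda\approx\sum_aD_a|_\lambda\,d\log z_a-\sum_{i<j}N_{ij}\chi_{ij}\,\omega_{ij}.
$$
A segment with $i\not\equiv j$ is determined by its degree. So $\varpi_\lambda$ determines $N_{ij}$ whenever $i\not\equiv j$.

Next, the coefficient of $z_a\,d\log z_a$ in $\varpi_\lambda$ is $\hbar\langle\lambda|f_ae_a|\lambda\rangle$. By (A.4) this is the sum of the residues of (A.3) at the points $p_i+\hbar$. Expanding in $\hbar$, its linear coefficient is an integer plus
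$$
\sum_{i<a}\frac{\chi_{a,a+1}}{\chi_{ia}}\Big(N_{i,a+1}(1+N_{ia}+N_{a,a+1})-N_{ia}N_{a,a+1}\Big).
$$
For $i\equiv a+1$, the form $\chi_{ia}$ is not proportional to $\chi_{a,a+1}$ or to any other denominator. So the expression in parentheses is determined. Since $N_{ia}$ and $N_{a,a+1}$ are already known, we obtain $N_{i,a+1}$. This recovers $\lambda$.

It follows that the divisors generate the quantum ring over the fraction field of $\mathbb F[[q]]$. Their operators are defined over $\mathbb F(q)$, which gives the last claim. ∎

## 8. Examples and applications

### 8.1. Rationality

Theorems 6.3 and 7.2 give the following.

**Corollary 8.1.** *All structure constants of the small quantum product on $H_d$ are rational in $q$. On the torus with coordinates $q_a$, the quantum connection has only logarithmic poles. They lie on the hypersurfaces $\Phi_{ij}=0$ with $\alpha_{ij}\le d$, and $Q^m=1$ with $m\delta\le d$.*

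### 8.2. Laumon spaces

If $d_n=0$, then $X_d$ is the Laumon space of based quasiflags, and only the terms with $1\le i<j\le n$ survive. Put $z_a=\mu_a/\mu_{a+1}$ for $1\le a<n$. Then $\sum_aD_a\,d\log z_a=\sum_jL_j\,d\log\mu_j$. By Proposition 3.4, the quantum connection form is
$$
-\hbar\sum_{1\le i<j\le n}E_{ji}E_{ij}\;d\log(\mu_i-\mu_j),
$$
up to a scalar form. This is the Casimir connection of $\mathfrak{gl}_n$.

### 8.3. Rank two

As in [FFNR], the case $n=2$ is not covered. The proof of Proposition 3.4 uses a third vertex.

## Appendix A. Shuffle and fixed point formulas

### A.1. Proof of Lemma 3.1(a) and (b)

Let $\iota:\mathcal X_d\to\widetilde{\mathcal X}_d$ be the inclusion. The fixed locus of $\widetilde{\mathcal X}_d$ is compact, because the cocharacter $u=0$, $\hbar=\epsilon=1$ contracts its affine quotient. Tautological classes span $H_d$, so the projection formula shows that $\iota_*$ is injective on $H_d$. Each $\iota_*\xi$ is a symmetric polynomial $g$ in the Chern roots.

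For variables $x$ and $y$ at the vertices $a$ and $b$, put
$$
\mathsf s(x,y)=\begin{cases}(x-y+\hbar)/(x-y)&b\equiv a,\\ y-x+\epsilon+\hbar&b\equiv a+1,\\ x-y+\epsilon&b\equiv a-1,\\ 1&\text{otherwise.}\end{cases}
$$
Let $y_k=c_1(K^k/K^{k+1})$, and let $E_{ji}[\phi]$ be convolution with $\phi(y_i,\dots,y_{j-1})\cap[\mathfrak H_{ij}]^{\rm vir}$. As in [KS], we have
$$
\iota_*E_{ji}[\phi]\xi=\sum g(\mathbf x)\,\phi\prod_{k=i+1}^{j-1}\frac{\hbar}{\mathsf s(y_{k-1},y_k)}\prod_{k<l}\mathsf s(y_k,y_l)\prod_k\Big((u_{k+1}+\epsilon+\hbar-y_k)\prod_{x\in\mathbf x}\mathsf s(x,y_k)\Big). \tag{A.1}
$$
The sum runs over all choices of distinct Chern roots $y_k$ of $V_k$, and $\mathbf x$ denotes the remaining roots. The factors arise as follows.

- The sum and the denominators $x-y$ give the pushforward from the flag bundle.
- The factors $y-x+\epsilon+\hbar$ form the Euler class of the equations with values in $K^i$. The consecutive pairs are omitted.
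- The other factors form the class of $\widetilde{\mathfrak H}_{ij}$ in the flag bundle, with one $\hbar$ for each equality of eigenvalues.

The right side of (A.1) depends only on the class of $g$, so the formula can be iterated. For $\phi$ a polynomial in $y_i,\dots,y_{k-1}$ and $\phi'$ a polynomial in $y_k,\dots,y_{j-1}$, this gives
$$
E_{ji}\big[(y_k-y_{k-1}+\epsilon+\hbar)\phi\phi'\big]=\hbar\,E_{jk}[\phi']\,E_{ki}[\phi]. \tag{A.2}
$$

For $D=\sum t_aD_a$ we have $[D,E_{ji}]=E_{ji}[\sum_kt_ky_k]$. If $\langle D,\alpha_{ij}\rangle=0$, then $\sum_kt_ky_k=\sum_k\langle D,\alpha_{kj}\rangle(y_k-y_{k-1})$. So (A.2) proves (b).

For (a), the commutator compares placing a new variable $y'$, at the vertex $a$, after and before all the $y_k$. This variable interacts only with the disjoint blocks $\{k-1,k,k+1\}\cap[i,j)$ with $k\equiv a$. We move it across one block at a time.

For a full block, put $y=y_k$, $s=y_{k-1}-\epsilon$ and $t=y_{k+1}+\epsilon$. The resulting term is a function symmetric in $y$ and $y'$, multiplied by
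$$
(y'-s+\hbar)(t-y')\frac{y-y'+\hbar}{y-y'}-(y'-s)(t-y'+\hbar)\frac{y'-y+\hbar}{y'-y}
=\hbar\,\frac{\hbar(t-s)+(y+y')(s+t)-2st-2yy'}{y-y'} .
$$
This is antisymmetric in $y$ and $y'$, so the term disappears in the sum. Taking leading coefficients in $s$ or $t$ treats the other blocks that contain $k$.

The block $\{j-1\}$, for $k=j$, contributes a factor $\hbar$ and gives $E_{j+1,i}$. The block $\{i\}$, for $k=i-1$, contributes a factor $-\hbar$ and gives $-E_{j,i-1}$. ∎

### A.2. Matrix coefficients and proof of Lemma 3.1(c)

A box at the vertex $a$ is added in *position* $i\le a$ if it turns a string $[i,a)$ into $[i,a+1)$. For $i=a$ it creates a new string.

Suppose $\lambda$ is obtained from $\mu$ by adding a box $\ell=e^y$ at the vertex $a$. Let $T_{\mu\lambda}$ be the tangent space of $\mathfrak H_{a,a+1}\cap\{\zeta=0\}$ at this pair. Then
$$
T_{\mu\lambda}-T_\mu=\tau(\mu,\ell)+e^{y-u_a}+e^\hbar-1,\qquad T_\lambda-T_{\mu\lambda}=\tau(\ell,\mu)+e^{u_{a+1}+\epsilon+\hbar-y}.
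$$

For any fixed point $\lambda$, treat $y$ as a variable and let $\psi^\lambda_a(y)$ be the Euler class of
$$
\tau(\ell,\lambda)-\tau(\lambda,\ell)+e^{u_{a+1}+\epsilon+\hbar-y}-e^{y-u_a}.
$$
Put $p_i=u_i-(a-i)\epsilon-\hbar\sum_{j>a}N_{ij}$. The product over boxes telescopes to
$$
\psi_a^\lambda(y)=(p_{a+1}+\hbar-y)\,\frac{y-p_a-(N_{a,a+1}+1)\hbar}{(y-p_a)(y-p_a-\hbar)}\prod_{i<a}\frac{(y-p_i+N_{ia}\hbar)\big(y-p_i-(N_{i,a+1}+1)\hbar\big)}{(y-p_i)(y-p_i-\hbar)} . \tag{A.3}
$$
Its poles are simple. They lie at the weights $p_i$ of addable boxes and at the weights $p_i+\hbar$ of removable boxes. Localization and the tangent characters above give
$$
\langle\lambda|f_a|\mu\rangle^2=-\frac{e(T_\lambda)e(T_\mu)}{e(T_{\mu\lambda})^2}=\hbar^{-1}\operatorname{Res}_y\psi_a^\lambda=-\hbar^{-1}\operatorname{Res}_y\psi_a^\mu . \tag{A.4}
$$

The diagonal entry of $[e_a,f_a]$ is therefore $-\hbar^{-1}$ times the sum of all residues of $\psi_a^\lambda$. Expanding (A.3) at infinity shows that it equals $E_{aa}-E_{a+1,a+1}$.

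An off-diagonal entry of $[e_a,f_b]$ between $\lambda$ and $\mu$ has two terms, passing through $\nu'=\lambda\cup\mu$ and $\nu=\lambda\cap\mu$. They cancel, because the same characters give
$$
T_{\nu'}-T_{\lambda\nu'}-T_{\mu\nu'}=T_\nu-T_{\nu\lambda}-T_{\nu\mu}.
$$
This proves (c). ∎

The fixed points of $\mathfrak H_{ij}$ are chains $\mu=\lambda_i\subset\dots\subset\lambda_j=\lambda$ in which a box of weight $y_k$ is added at the vertex $k$. Here $y_k-y_{k-1}+\epsilon+\hbar\ne0$, since a box cannot directly follow its diagonal neighbour. Localizing (A.2) gives
$$
\langle\lambda|E_{ji}|\mu\rangle=\sum_{\text{chains}}\ \prod_{k=i+1}^{j-1}\frac{\hbar}{y_k-y_{k-1}+\epsilon+\hbar}\prod_{k=i}^{j-1}\langle\lambda_{k+1}|f_k|\lambda_k\rangle . \tag{A.5}
$$

## Appendix B. Commutator calculations

### B.1. Proof of Lemma 3.3

We first show that $\sum_a\mathcal L_a$ commutes with $\mathfrak g$. It equals
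$$
\hbar\Big(\sigma(d)-\Omega-\tfrac1n\sum_{m>0} I_{-m}I_m\Big),
$$
where $\sigma(d)$ is a scalar and $\Omega$ is the sum of products of dual root vectors over the positive roots of $\widehat{\mathfrak{sl}}_n$.

By [Ka, §2.6], $[\Omega,f_a]=f_a(E_{aa}-E_{a+1,a+1})$. From the definition,
$$
\sigma(d+\alpha_a)-\sigma(d)=E_{aa}-E_{a+1,a+1},\qquad \sigma(d+m\delta)-\sigma(d)=m(\kappa+n).
$$
So the sum commutes with $f_a$ and $I_{-m}$, and by symmetry with $e_a$ and $I_m$.

Subtracting a constant from $c$, we may now assume $\mathcal L_c=\mathcal L_a$ with $a\not\equiv i,j$. Let $k$ run over the integers $i<k<j$ with $k\equiv a$, and let $m$ be their number. After cancellation,
$$
\Big[\sum_{l<a}E_{al}E_{la},\,E_{ji}\Big]=-\sum_kE_{ki}E_{jk}+\delta_{i\equiv j}\,mJ_{a,-m}=-\sum_k\big(E_{jk}E_{ki}-E_{ji}\big).
$$
The operator $E_{ji}$ preserves $r_a$ and increases $d_{a-1}$ by $m$. This gives (3.1). Applying the anti-involution $E_{ij}\mapsto E_{ji}$ to the calculation gives the transposed identity. ∎

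### B.2. Flatness of (4.1)

For an operator $M$, write $M^-=M-M^t$. For $i<k<j$, put
$$
R=(E_{jk}E_{ki}E_{ij})^-,\qquad R'=(E_{ki}E_{jk}E_{ij})^- .
$$
Arnold's relation takes the form
$$
\omega_{ik}\wedge\omega_{kj}+\omega_{kj}\wedge\omega_{ij}-\omega_{ik}\wedge\omega_{ij}=\theta_{kj}\wedge\omega_{ij}. \tag{B.1}
$$

Since $\omega_{ij}$ is proportional to $\theta_{ij}$, Lemma 3.1(b) computes the cross term between the first two sums in (4.1). It equals $-\hbar^2\sum_{i<k<j}R\,\theta_{kj}\wedge\omega_{ij}$.

In the square of the second sum, move the raising operators to the right. Commutators between a raising and a lowering operator for segments of equal length do not contribute, because they vanish unless the two forms coincide. The result is
$$
\hbar^2\sum_{i<k<j}\Big(\tfrac12(R+R')\,\omega_{ik}\wedge\omega_{kj}+R\,\omega_{kj}\wedge\omega_{ij}-R'\,\omega_{ik}\wedge\omega_{ij}\Big).
$$

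We have $R'=R$ unless $j=i+mn$. In that case $R'=R+S_{ki}$, where $S_{ki}=(J_{k,-m}J_{i,m})^-=-S_{ik}$. The terms in $R$ cancel by (B.1). What remains is
$$
\hbar^2\sum_{m>0}\ \sum_{i<k<j=i+mn}S_{ki}\Big(\tfrac12\omega_{ik}\wedge\omega_{kj}-\omega_{ik}\wedge\omega_m\Big).
$$
Average over the involution $(i,k,j)\mapsto(k,j,k+mn)$ and use (B.1) again. The summand becomes $\tfrac12S_{ki}\,\theta_{kj}\wedge\omega_m$.

Modulo $d\log Q$, write $d\log z_a=c_a-c_{a+1}$ with periodic one-forms $c_a$. Then $\theta_{kj}=c_k-c_i$, and each residue class $k\not\equiv i$ occurs $m$ times. The remainder is therefore
$$
\hbar^2\sum_{m>0}m\sum_{a=1}^n(J_{a,-m}I_m)^-\,c_a\wedge\omega_m . \tag{B.2}
$$

The last sum in (4.1) has zero square and zero cross term with the second sum. Indeed, the $I_m$ commute with real root vectors, and $\omega_l\wedge\omega_m=0$. By (3.2), its cross term with the first sum is the negative of (B.2). Hence $\mathcal A\wedge\mathcal A=0$. ∎
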